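# The exact sparseness threshold for (Δ+1)-choosability of squares of graphs with large maximum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cranston and Škrekovski proved that $\chi_\ell(G^2)=\Delta+1$ if $\Delta\ge6$ and $\operatorname{mad}(G)<2+\frac{4\Delta-8}{5\Delta+2}$. For large $\Delta$, Bonamy, Lévêque and Pinlou raised the bound to $3-\sqrt{3/\Delta}$. We show that for all sufficiently large $\Delta$ the exact threshold is $3-\frac5{2\Delta+1}$, and that the exact threshold for list injective $\Delta$-coloring is $3-\frac3{\Delta+1}$. We also show that the threshold for $\Delta+c$ colors tends to $4-\frac2{c+1}$, which answers a question of Bonamy, Lévêque and Pinlou.

## 1. Introduction

Graphs are finite and simple. The square $G^2$ joins two vertices whose distance in $G$ is at most 2. We write $\Delta=\Delta(G)$ for the maximum degree and $\chi_\ell$ for the choice number. The maximum average degree $\operatorname{mad}(G)$ is the maximum of $2e(F)/v(F)$ over nonempty subgraphs $F$. A coloring is *injective* if vertices with a common neighbor get different colors, and $\chi^i_\ell$ is the corresponding choice number. Always $\chi_\ell(G^2)\ge\Delta+1$ and $\chi_\ell^i(G)\ge\Delta$. A *3-path* is a path with three edges.

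### Previous results

Cranston and Škrekovski [8] proved that $\chi_\ell(G^2)=\Delta+1$ and $\chi_\ell^i(G)=\Delta$ when $\Delta\ge6$ and $\operatorname{mad}(G)<2+\frac{4\Delta-8}{5\Delta+2}$. This bound tends to $14/5$. Similar results were obtained independently in [4]. For ordinary coloring, La and Montassier [10] showed that $\operatorname{mad}(G)<18/7$ and $\Delta\ge7$ give $\chi(G^2)=\Delta+1$.

For large $\Delta$, the best result I know of is due to Bonamy, Lévêque and Pinlou [6]. They proved $\chi_\ell(G^2)=\Delta+1$ when $\operatorname{mad}(G)<3-\varepsilon$, $0<\varepsilon\le\frac1{20}$ and $\Delta\ge3/\varepsilon^2$. Equivalently, $\operatorname{mad}(G)<3-\sqrt{3/\Delta}$ suffices for $\Delta\ge1200$. They also transferred their proof to injective coloring.

More generally, let $M(c)$ be the supremum of those $\mu$ such that $\chi_\ell(G^2)\le\Delta+c$ whenever $\operatorname{mad}(G)\le\mu$ and $\Delta$ is large in terms of $\mu$ and $c$. A construction of Charpentier (see [6]) gives $M(c)\le4-\frac2{c+1}$. Question 1 of [6] asks whether equality always holds, and [6] settles the case $c=1$. For $c=2$, the conditions $\operatorname{mad}(G)<3$ and $\Delta\ge17$ suffice [5]. Yancey [11] proved $M(c)\ge4-\frac4{c+1}$ for $c\ge3$.

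### New results

**Theorem 1.** *There is $k_0$ such that the following hold for every integer $k\ge k_0$ and every graph $G$ with $\Delta(G)\le k$.*

*(a) If $\operatorname{mad}(G)<3-\frac5{2k+1}$, then $\chi_\ell(G^2)\le k+1$.*

*(b) If $\operatorname{mad}(G)<3-\frac3{k+1}$, then $\chi^i_\ell(G)\le k$.*

Both bounds are exact: neither strict inequality can be made weak, even for ordinary coloring.

- For (a), join $u$ and $v$ by $k-1$ internally disjoint 3-paths and one further path of length 2. This graph, from [7] (see [6, Figure 1]), has maximum degree $k$ and maximum average degree $3-\frac5{2k+1}$. In its square, $N[u]\cup\{v\}$ is a clique of size $k+2$.
- For (b), join $u$ and $v$ by $k$ internally disjoint 3-paths. The maximum average degree is $3-\frac3{k+1}$, and any two of the $k+1$ vertices of $N(u)\cup\{v\}$ have a common neighbor.

**Theorem 2.** *Let $c\ge1$ be an integer and let $k$ be sufficiently large in terms of $c$. If $\Delta(G)\le k$ and*
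$$\operatorname{mad}(G)<\Big(4-\frac2{c+1}\Big)\Big(1-\frac2k\Big),$$
*then $\chi_\ell(G^2)\le k+c$. Hence $M(c)=4-\frac2{c+1}$ for every $c\ge1$.*

Behind these results is a local criterion. For $w\notin N[u]$, let
$$s(w,u)=|\{x\in N(u):\operatorname{dist}_G(x,w)\le2\}|.$$

**Theorem 3.** *Let $0<\varepsilon\le1$, $0<\sigma<1$ and an integer $c\ge1$ be fixed, and let $k$ be sufficiently large. Suppose that $\Delta(G)\le k$ and $\operatorname{mad}(G)\le4-\varepsilon$. Suppose also that for each vertex $u$, at most $c-1$ vertices $w\notin N[u]$ satisfy $s(w,u)\ge(1-\sigma)k$. Then $\chi_\ell(G^2)\le k+c$.*

**Corollary 4.** *If $G$ has no 6-cycle, $\operatorname{mad}(G)\le4-\varepsilon$, and $\Delta$ is large in terms of $\varepsilon>0$, then $\chi_\ell(G^2)=\Delta+1$.*

In particular, this covers planar graphs of large maximum degree with girth at least 5 and no 6-cycle. When 6-cycles are allowed, the optimal bound for such graphs is $\Delta+2$ [3].

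The constant $k_0$ is large and I have not computed it. For small $\Delta$ the earlier results are not superseded.

The proofs do not use discharging. We write $G^2$ as a union of disjoint cliques and a sparse graph, and prove a coloring theorem for such unions. This setting resembles strong coloring and strong choosability [1, 9], but here the sparse graph has unbounded degree. The counting in Section 5 uses a potential function, as in [10]. The only external tools are Hall's theorem, the Chernoff bounds and the symmetric Lovász Local Lemma (see [2]).

## 2. Disjoint cliques plus a sparse graph

Let $H$ be a graph whose vertex set is partitioned into independent sets, called *parts*. Each part is declared *loose* or *tight*. Each tight part $P$ comes with a set $D(P)\subseteq V(H)\setminus P$. Let $L$ assign to each vertex a list of at most $m$ colors. For $a\in L(w)$, the pair $(w,a)$ *hits* a vertex $x$ if $wx\in E(H)$ and $a\in L(x)$.

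**Proposition 5.** *Fix $d\ge1$ and $0<\delta<1$, and let $m$ be sufficiently large. Assume the following.*

- **(H1)** *Every subgraph $F$ of $H$ has $e(F)\le d\,v(F)$.*
- **(H2)** *If $P$ is loose, then $|L(x)|\ge|P|+\delta m$ for all $x\in P$.*
- **(H3)** *If $P$ is tight, then $|P|\ge\delta m$, $|P|+|D(P)|\le m$, and $|L(x)|=m$ for all $x\in P$.*
- **(H4)** *If $P$ is tight, $w\notin D(P)$ and $a\in L(w)$, then at least $\delta m$ vertices of $P$ are not hit by $(w,a)$.*
- **(H5)** *Each vertex $w$ has at most $dm$ neighbors in the union of the tight parts $P$ with $w\notin D(P)$.*

*Then $H$ has a proper $L$-coloring in which the vertices of each part get distinct colors.*

**Proof.** Put $\gamma=\delta/20$. Implied constants depend only on $d$ and $\delta$. We will color most of each tight part at once by Hall's theorem. A small random sample of the part will certify Hall's condition.

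**Step 1: popular vertices.** Call $w$ *popular for* a tight part $P$ if $w\notin D(P)$ and $w$ has at least $\gamma m$ $H$-neighbors in $P$. If $q$ vertices are popular for $P$, then $q\gamma m\le d(q+m)$ by (H1), so $q\le2d/\gamma$. By (H5), each vertex is popular for at most $d/\gamma$ parts.

Let $J$ be the graph on $V(H)$ joining any two vertices that are popular for a common part. Its maximum degree is at most $b=\lceil2d^2/\gamma^2\rceil$. Let $H'$ be $H\cup J$ with all edges inside parts deleted. Every subgraph of $H'$ has average degree at most $2d+b$. Our coloring will be proper on $H'$. Thus two vertices that are popular for the same part will get different colors, because they are adjacent in $H'$ or lie in one part.

**Step 2: an ordering.** Put $K=\lceil(2d+b)/\gamma\rceil$. For every vertex set $R$, at most $\gamma|R|$ vertices have degree greater than $K$ in $H'[R]$.

We delete all vertices in stages. Let $R\neq\emptyset$ be the set of remaining vertices, and call a tight part *intact* if it is contained in $R$.

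- If some vertex outside the intact parts has degree at most $K$ in $H'[R]$, delete it.
- Otherwise, by the bound above, some intact part $P$ has at most $\gamma|P|$ vertices of degree greater than $K$ in $H'[R]$. Delete all the other vertices of $P$ at once. They form the *block* $C_P$.

Now reverse the order of deletion. This gives a sequence of single vertices and blocks in which every vertex has at most $K$ earlier $H'$-neighbors. Each tight part $P$ has exactly one block. The set $P\setminus C_P$ has at most $\gamma|P|$ vertices, and all of them precede $C_P$.

For $x\in C_P$, let $B(x)$ be the set of earlier $H'$-neighbors of $x$ outside $D(P)$. Put $B_P=\bigcup_{x\in C_P}B(x)$. Then $|B(x)|\le K$ and $B_P\cap P=\emptyset$. By (H5), each vertex lies in $B(x)$ for at most $dm+b\le2dm$ vertices $x$.

A *test set* of $P$ is a set of the form
$$\{x\in C_P:\ B(x)\cap Y=\emptyset,\ \text{and}\ (w\notin B(x)\ \text{or}\ a\notin L(x))\},$$
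where $w\in B_P$, $a\in L(w)$, and $Y\subseteq B_P$ consists of at most five vertices, none popular for $P$. The part $P$ has $O(m^7)$ test sets. By (H4), each has size at least
$$\delta m-\gamma m-5\gamma m-6b\ge\delta m/2.$$
The subtracted terms account for $P\setminus C_P$, the $H$-neighbors of $Y$, and the $J$-neighbors of $Y\cup\{w\}$.

**Step 3: sampling.** Give each vertex $v$ an independent uniform number $\xi(v)\in[0,1]$. Call $v$

- *marked* if $\xi(v)\le m^{-0.5}$;
- *protected* if it is marked and none of its $J$-neighbors is marked;
- *sampled* if it is protected and $\xi(v)\le m^{-0.9}$.

Let $S_P$ be the set of sampled vertices in $C_P$, and put $Q_P=\bigcup_{x\in S_P}B(x)$. We claim that with positive probability all of the following hold.

- **(S1)** Each $C_P$ contains at least $m^{0.4}$ protected vertices, and $K\le|S_P|\le2m^{0.1}$.
- **(S2)** Each test set contains at least $K$ sampled vertices.
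- **(S3)** Each $Q_P$ contains at most five marked vertices.
- **(S4)** Each vertex lies in at most $4dm^{0.1}$ of the sets $Q_P$.

Let $X$ be a block or a test set, so $|X|\ge\delta m/2$. Choose greedily at least $|X|/(b^2+1)$ vertices of $X$ with pairwise disjoint closed $J$-neighborhoods. These vertices behave independently. Each is protected with probability at least $m^{-0.5}/2$ and sampled with probability at least $m^{-0.9}/2$. By the Chernoff bound and a union bound, for a given $P$ the lower bounds in (S1) and (S2) fail with probability $e^{-\Omega(m^{0.1})}$.

Except with probability $e^{-\Omega(m^{0.1})}$, at most $2m^{0.1}$ vertices $x\in C_P$ have $\xi(x)\le m^{-0.9}$. Condition on values of $\xi$ on $C_P$ for which this holds. The union of the corresponding sets $B(x)$ contains $Q_P$, is disjoint from $C_P$, and has at most $2Km^{0.1}$ vertices. It contains six marked vertices with probability at most $(2Km^{0.1}m^{-0.5})^6=O(m^{-2.4})$. So the event $\mathcal E_P$ that one of (S1)–(S3) fails for $P$ has probability $O(m^{-2.4})$.

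For a vertex $w$, let $\mathcal E_w$ be the event that more than $4dm^{0.1}$ vertices $x$ satisfy $w\in B(x)$ and $\xi(x)\le m^{-0.9}$. It has probability $e^{-\Omega(m^{0.1})}$. If no $\mathcal E_w$ occurs, then (S4) holds.

The event $\mathcal E_P$ depends only on the values of $\xi$ on $C_P$, on the $J$-neighbors of $C_P$, and on $B_P$. The event $\mathcal E_w$ depends only on the values $\xi(x)$ with $w\in B(x)$. Thus each event uses $O(m)$ variables, and each variable is used by $O(m)$ events. Each event is therefore mutually independent of all but $O(m^2)$ others, and the Local Lemma proves the claim. Fix an outcome satisfying (S1)–(S4).

**Step 4: the coloring rule.** For each tight part $P$, define a set of colors
$$Z_P=\bigcup\{L(x)\setminus L(x'):\ x,x'\in S_P,\ |L(x)\setminus L(x')|\le2K\}.$$
Then $|Z_P|=O(m^{0.2})$. We construct a coloring $\varphi$ in the order of Step 2. We keep it proper on $H'$, use distinct colors within each part, and obey one more rule.

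> **(R)** For each tight part $P$, the unprotected vertices of $Q_P$ get distinct colors, none of which lies in $Z_P$.

Rule (R) forbids no color at a protected vertex. By (S1) and (S4), it forbids $O(m^{0.3})$ colors at any other vertex.

Consider a single vertex of the sequence. After the colors already used in its part are removed, at least $\delta m$ colors remain if the part is loose, and at least $(1-\gamma)m$ if it is tight. Its earlier neighbors and (R) forbid $O(m^{0.3})$ more. So it can be colored.

**Step 5: coloring a block $C=C_P$.** Let $U_0$ be the set of colors already used on $(P\setminus C)\cup D(P)$. By (H3), $|U_0|\le m-|C|$. For $x\in C$, let $T(x)$ consist of $\varphi(B(x))$ and the colors currently forbidden at $x$ by (R). It suffices to find distinct representatives of the sets
$$L'(x)=L(x)\setminus(U_0\cup T(x)),\qquad x\in C.$$

Suppose that Hall's condition fails for $I\subseteq C$. Put $U=U_0\cup\bigcup_{x\in I}L'(x)$. Then $|U|\le m-1-|C\setminus I|$. Hence every $x\in I$ satisfies
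$$L(x)\setminus U\subseteq T(x)\qquad\text{and}\qquad|L(x)\setminus U|>|C\setminus I|.\tag{1}$$
It follows that $|C\setminus I|=O(m^{0.3})$, so by (S1) the set $I$ contains a protected vertex. For a protected vertex $x$ we have $T(x)=\varphi(B(x))$, so (1) now gives
$$|C\setminus I|<K.\tag{2}$$

Let $S=I\cap S_P$, which is nonempty by (S1) and (2). For $x\in S$ we have $\emptyset\ne L(x)\setminus U\subseteq\varphi(B(x))$. Since $|U|<m=|L(x)|$, we also have $|U\setminus L(x)|<|L(x)\setminus U|\le K$. Thus $|L(x)\setminus L(x')|\le2K$ for all $x,x'\in S$, and so
$$L(x)\setminus L(x')\subseteq Z_P\qquad\text{for all }x,x'\in S.\tag{3}$$

We now find a set $Y^+\subseteq Q_P$ of at most six vertices, at most one of them popular for $P$, such that
$$\text{each }x\in S\text{ has some }y\in B(x)\cap Y^+\text{ with }\varphi(y)\in L(x).\tag{4}$$

*Case 1: for some $x\in S$, the set $L(x)\setminus U$ contains a color $a\notin Z_P$.* By (3), $a\in L(x')\setminus U\subseteq\varphi(B(x'))$ for every $x'\in S$. Let $Y^+$ be the set of vertices of $Q_P$ with color $a$. Then (4) holds. By (S3) and (R), $Y^+$ has at most five protected vertices and at most one unprotected vertex. By Step 1, at most one of its vertices is popular for $P$.

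*Case 2: $L(x)\setminus U\subseteq Z_P$ for all $x\in S$.* Let $Y^+$ be the set of vertices of $Q_P$ whose color lies in $Z_P$. Then (4) holds. By (R) all vertices of $Y^+$ are protected, so there are at most five. Protected vertices are pairwise nonadjacent in $J$, so at most one of them is popular for $P$.

In either case, choose $w\in Y^+$, taking the popular vertex if there is one. By (4), the test set defined by $w$, $\varphi(w)$ and $Y^+\setminus\{w\}$ is disjoint from $S$. All its sampled vertices therefore lie in $C\setminus I$. By (S2) there are at least $K$ of them, contradicting (2). So the block can be colored. ∎

## 3. Decomposing the square

Let $\widetilde G$ be the bipartite double cover of $G$. Its vertex set is $V(G)\times\{0,1\}$, and $(x,0)$ is adjacent to $(y,1)$ when $xy\in E(G)$. For $X,Y\subseteq V(G)$, the set $(X\times\{0\})\cup(Y\times\{1\})$ spans at most $e(G[X\cup Y])+e(G[X\cap Y])$ edges. Hence
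$$\operatorname{mad}(\widetilde G)\le\operatorname{mad}(G).\tag{5}$$

In the rest of this section, $\operatorname{mad}(G)\le4-\varepsilon$ with $0<\varepsilon\le1$, and $\Delta(G)\le k$.

Suppose that every vertex of $X$ has at least two neighbors in $Y$, where $X$ and $Y$ may intersect. Put $p=\sum_{y\in Y}|N(y)\cap X|$. By (5), $2|X|\le p\le(2-\varepsilon/2)(|X|+|Y|)$. This gives $|X|+|Y|\le4|Y|/\varepsilon$, and so
$$|X|\le4|Y|/\varepsilon\qquad\text{and}\qquad p\le8|Y|/\varepsilon.\tag{6}$$

**Lemma 6.** *There are pairwise disjoint sets $P_u\subseteq N(u)$, for $u\in V(G)$, with $|N(u)\setminus P_u|\le8/\varepsilon$.*

**Proof.** Start with $X=Y=V(G)$ and all $P_u$ empty. Repeat the following while $Y\ne\emptyset$. If some $x\in X$ has at most one neighbor in $Y$, remove $x$ from $X$, and put it in $P_y$ if it has a neighbor $y\in Y$. Otherwise, by (6), some $y\in Y$ has at most $8/\varepsilon$ neighbors in $X$, and we remove $y$ from $Y$. At that moment all neighbors of $y$ outside $X$ are already in $P_y$. ∎

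**Lemma 7.** *Let $P_u\subseteq N(u)$ be pairwise disjoint sets such that each $\Gamma_u=N[u]\setminus P_u$ has at most $g$ vertices. Partition $V(G)$ into the nonempty sets $P_u$ and singletons. Let $H$ be $G^2$ with the edges inside parts deleted. Then:*

*(i) every subgraph $F$ of $H$ has $e(F)\le\big(g+(1+4/\varepsilon)g^2\big)v(F)$;*

*(ii) each vertex $w$ has at most $g(k+1)$ $H$-neighbors in $\bigcup\{P_u:w\notin\Gamma_u\}$.*

**Proof.** Each edge of $H$ has both ends in some $N[z]$. Either it joins $P_z$ to $\Gamma_z$, or it lies inside $\Gamma_z$.

(i) The subgraph $F$ has at most $g\,v(F)$ edges of the first kind. For an edge of the second kind, $z$ lies in $V(F)$ or has two $G$-neighbors in $V(F)$. By (6) there are at most $(1+4/\varepsilon)v(F)$ such vertices $z$, and each accounts for at most $g^2$ edges.

(ii) Let $x\in P_u$ be an $H$-neighbor of $w\notin\Gamma_u$, and choose $z$ with $w,x\in N[z]$. If $x\in P_z$, then $z=u$ and $w\in N[u]\setminus\Gamma_u=P_u$, which is impossible. So $x\in\Gamma_z$ for some $z\in N[w]$. ∎

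**Proof of Theorem 3.** Take lists of size $m=k+c$, and take the parts and the graph $H$ from Lemmas 6 and 7. Declare $P_u$ tight if $|P_u|\ge(1-\sigma/2)k$, and declare all other parts loose. Put
$$D(P_u)=\Gamma_u\cup\{w\notin N[u]:s(w,u)\ge(1-\sigma)k\}.$$

We apply Proposition 5 with $\delta=\sigma/4$. Lemma 7 gives (H1) and (H5) with $d$ depending only on $\varepsilon$. Condition (H2) is immediate. Condition (H3) holds because $|P_u|+|D(P_u)|\le(k+1)+(c-1)=m$.

For (H4), let $w\notin D(P_u)$. If $w\in P_u$, it has no $H$-neighbor in $P_u$. Otherwise $w\notin N[u]$, and it has at most $s(w,u)<(1-\sigma)k$ of them. In both cases $w$ is nonadjacent to at least $\sigma k/2\ge\delta m$ vertices of $P_u$.

The coloring given by Proposition 5 is a proper coloring of $G^2$. ∎

**Proof of Corollary 4.** We may assume $\varepsilon\le1$. Put $k=\Delta$. Since $K_{2,t}$ has average degree $4-\frac8{t+2}$, any two vertices have fewer than $8/\varepsilon$ common neighbors.

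Suppose that $s(w,u)\ge k/2$ for some $w\notin N[u]$. Then at least $k/2-8/\varepsilon$ neighbors $x$ of $u$ are at distance exactly 2 from $w$. For each of them choose a common neighbor $y_x$ of $x$ and $w$. Since $y_x\ne u$, each vertex is chosen fewer than $8/\varepsilon$ times. So $y_x\ne y_{x'}$ for some $x,x'$, and $u\,x\,y_x\,w\,y_{x'}\,x'$ is a 6-cycle, a contradiction. Hence Theorem 3 applies with $c=1$ and $\sigma=1/2$. ∎

## 4. A counting lemma and the proof of Theorem 2

**Lemma 8.** *Let $X\subseteq N(u)$ have size $s$, and let $W\subseteq V(G)\setminus N[u]$ have size $c\ge1$. Suppose that every vertex of $X$ is within distance 2 of every vertex of $W$. Then there are a nonempty subgraph $F$ and an integer $r\ge0$ such that, for all $\theta\le2$,*
$$e(F)-\theta v(F)\ \ge\ (2c+1)s-\theta(c+1)(s+1)+r\big(1-c(2-\theta)\big).\tag{7}$$
*Moreover, if $W=\{w\}$, then $u$ and $w$ are joined by at least $s-r$ internally disjoint 3-paths, and $r\ge1$ if $w$ has a neighbor in $X$.*

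**Proof.** For each $(x,w)\in X\times W$, choose a shortest path from $x$ to $w$. None of these paths contains $u$. Let $F$ consist of $\{u\}\cup W$, these paths, and the $s$ edges from $u$ to $X$.

Let $Y=V(F)\setminus(X\cup W\cup\{u\})$. For $y\in Y$, let $\alpha_y\ge1$ and $\beta_y\ge1$ be its numbers of $F$-neighbors in $W$ and in $X$, respectively. Let $e_0$ be the number of edges of $F$ inside $X\cup W$, and put
$$r=e_0+\sum_{y\in Y}(\alpha_y+\beta_y-2).$$
Then $v(F)=1+c+s+|Y|$ and $e(F)=s+2|Y|+r$.

For a fixed $w$, an edge is the first edge of at most one chosen path to $w$, because that path must start at the end farther from $w$. So at most $ce_0$ chosen paths avoid $Y$. At most $\alpha_y\beta_y$ chosen paths pass through $y\in Y$. Since $\alpha_y\le c$,
$$\alpha_y\beta_y=1+\alpha_y(\beta_y-1)+(\alpha_y-1)\le1+c(\alpha_y+\beta_y-2).$$
Summing gives $cs\le|Y|+cr$. Substituting $|Y|\ge c(s-r)$ into
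$$e(F)-\theta v(F)=s+r+(2-\theta)|Y|-\theta(1+c+s)$$
proves (7).

Now let $W=\{w\}$. For each $y\in Y$, take one chosen path $x\,y\,w$ and extend it by the edge $ux$. This gives $|Y|\ge s-r$ internally disjoint 3-paths. If $w$ has a neighbor in $X$, then $r\ge e_0\ge1$. ∎

**Proof of Theorem 2.** We apply Theorem 3 with $\varepsilon=\frac2{c+1}$ and $\sigma=\frac1{2c}$. If its last hypothesis fails at $u$, then some $c$ vertices outside $N[u]$ are all within distance 2 of the same $s\ge k/2$ neighbors of $u$. Apply Lemma 8 with
$$\theta=\frac{2c+1}{c+1}\cdot\frac s{s+1}.$$
The first two terms on the right of (7) cancel. The last is nonnegative for large $k$, since $2-\theta\to\frac1{c+1}$. Thus $\operatorname{mad}(G)\ge2\theta\ge(4-\frac2{c+1})(1-\frac2k)$, a contradiction.

This gives $M(c)\ge4-\frac2{c+1}$. The reverse inequality is Charpentier's. ∎

## 5. Proof of Theorem 1

Under the hypotheses of Theorem 1, a vertex outside $N[u]$ can be within distance 2 of almost all of $N(u)$, so Theorem 3 does not apply. We show that these configurations are well separated, and we save one color at each of them.

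We treat both cases together, with the following notation. Throughout, $k$ is large.

| Case | $\eta$ | $m$ | $\tau$ | Conflict graph $G^*$ |
|---|---|---|---|---|
| (a) | $\frac5{2k+1}$ | $k+1$ | 4 | $G^2$ |
| (b) | $\frac3{k+1}$ | $k$ | 5 | joins vertices with a common neighbor |

We have $\operatorname{mad}(G)<3-\eta$, and we must color $G^*$ properly from lists $L$ of size $m$.

In case (b) we may assume that $G$ is bipartite. Indeed, $\widetilde G$ satisfies the same hypotheses by (5), and an injective coloring of $\widetilde G$ restricts on $V(G)\times\{0\}$ to an injective coloring of $G$.

### 5.1 Partners

**Claim 1.** *If $w\notin N[u]$, then $u$ and $w$ are joined by at least $s(w,u)-5$ internally disjoint 3-paths.*

**Proof.** Apply Lemma 8 with $W=\{w\}$, $s=s(w,u)$ and $\theta=3/2$. Since $\operatorname{mad}(G)<3$, (7) gives $0>-3+r/2$. So $r\le5$. ∎

**Claim 2.** *If $u\ne z$ and $w\notin N[u]\cup N[z]$, then $s(w,u)+s(w,z)\le k+25$.*

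**Proof.** Take the paths $u\,x_y\,y\,w$ ($y\in Y_u$) and $z\,x'_y\,y\,w$ ($y\in Y_z$) given by Claim 1. Here $Y_u,Y_z\subseteq N(w)$. The vertices $u$ and $z$ have at most five common neighbors, since $K_{2,6}$ has average degree 3.

Discard from $Y_u\cap Y_z$ the at most seven vertices $y$ with $x_y=z$, $x'_y=u$ or $x_y\in N(z)$. Suppose that $t$ vertices remain. Their paths, together with $u,z,w$, form a subgraph with $3t+3$ vertices and $5t$ edges. So $10t<9t+9$, that is, $t\le8$. Hence $|Y_u|+|Y_z|\le k+15$, and the claim follows. ∎

Call two vertices *partners* if they are joined by at least $0.98k$ internally disjoint 3-paths. The *weight* of a vertex set $A$ is $|A|+2\kappa(A)$, where $\kappa(A)$ is the number of components of $G[A]$.

**Claim 3.** *If $|A|\le20$ and $A$ contains $t\ge1$ disjoint pairs of partners, then $A$ has weight greater than $(\tau+0.8)t$.*

**Proof.** For a subgraph $F$, put $\rho(F)=2e(F)-(3-\eta)v(F)$. Then $\rho(F)\le0$ for all $F$, and
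$$\rho(F\cup F')=\rho(F)+\rho(F')-\rho(F\cap F').$$
Let $F_0=G[A]$. It has at least $|A|-\kappa(A)$ edges, so $\rho(F_0)\ge-|A|-2\kappa(A)$.

Let $\Theta_i$ be a union of $\ell=\lceil0.97k\rceil$ internally disjoint 3-paths that join the $i$th pair and have no internal vertex in $A$. Then $\rho(\Theta_i)=2\eta\ell-2(3-\eta)$. Put $F_i=F_{i-1}\cup\Theta_i$.

The two vertices of the $i$th pair lie in no earlier $\Theta_j$, and their $\Theta_i$-neighbors lie outside $A$. So they are isolated vertices of $F_{i-1}\cap\Theta_i$, which gives $\rho(F_{i-1}\cap\Theta_i)\le-2(3-\eta)$. Therefore
$$\rho(F_i)-\rho(F_{i-1})\ge2\eta\ell>\tau+0.8.$$
Summing over $i$ and using $\rho(F_t)\le0$ proves the claim. ∎

Two adjacent vertices form a set of weight 4, so partners are nonadjacent. Claim 2 then shows that each vertex has at most one partner. Thus distinct pairs of partners are disjoint.

A *cluster* of a pair of partners is a set of at most four vertices that contains the pair and has weight at most $\tau+2$. The pair itself has weight 6, so it is a cluster.

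**Claim 4.** *Clusters of different pairs are disjoint. No vertex has neighbors in clusters of four different pairs.*

**Proof.** The union of two intersecting clusters has weight at most $2(\tau+2)-3=2\tau+1$. A vertex together with four clusters, each containing one of its neighbors, has weight at most $3+4\tau$. For clusters of different pairs, both bounds contradict Claim 3. ∎

### 5.2 Couples

Say that $v$ *dominates* $u$ if $v\notin N[u]$ and $s(v,u)\ge0.999k$. By Claim 1, $v$ is then the partner of $u$, so $u$ has at most one dominator. Call $u$ *critical* if it has degree $k$ and has a dominator.

For each critical $u$, with dominator $v$, choose a vertex $u^*$ as follows.

- In case (a), if $u$ and $v$ have no common neighbor, put $u^*=u$.
- In all other situations, let $u^*$ be a neighbor of $u$ at distance at least 3 from $v$.

Such a neighbor exists. If it did not, Lemma 8 would apply with $X=N(u)$, $W=\{v\}$ and $\theta=(3-\eta)/2$, giving
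$$0>3k-\theta(2k+2)+r(\theta-1).$$
In case (a) we have $r\ge1$ and $\theta=\frac{3k-1}{2k+1}$. In case (b) we have $r\ge0$ and $\theta=\frac{3k}{2k+2}$. In both cases the right side is nonnegative, a contradiction. This is where the exact thresholds are used.

Call $\{u^*,v\}$ the *couple serving $u$*. Its two vertices are nonadjacent in $G^*$.

This couple lies in a cluster of $\{u,v\}$, namely $\{u,v,u^*\}$ together with one common neighbor of $u$ and $v$ if there is one. This set has weight 6 in case (a). In case (b), $G$ is bipartite, so $u$ and $v$ have no common neighbor and the weight is 7.

If $u$ and $v$ are both critical, their couples $\{u^*,v\}$ and $\{v^*,u\}$ are equal when $u^*=u$, and are disjoint otherwise. With Claim 4, this gives three facts:

- distinct couples are disjoint;
- each couple serves at most two vertices;
- each vertex has at most 12 neighbors that belong to couples.

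### 5.3 Saving a color at each critical vertex

Apply Lemma 6 with $\varepsilon=1$, and then remove all vertices of couples from the sets $P_u$. Now each $\Gamma_u=N[u]\setminus P_u$ has at most 21 vertices. Partition $V(G)$ into the nonempty sets $P_u$ and singletons. Let $H$ be $G^*$ with the edges inside parts deleted. Since $G^*\subseteq G^2$, the bounds of Lemma 7 hold for $H$ with $g=21$. Declare $P_u$ tight if $|P_u|\ge0.9995k$, and declare all other parts loose.

Let $D_u$ be $\Gamma_u$ in case (a) and $\Gamma_u\setminus\{u\}$ in case (b), together with the dominator of $u$ if there is one. If $u$ is not critical, then $|P_u|+|D_u|\le m$. If $u$ is critical, then $|P_u|+|D_u|=m+1$, and $D_u$ contains the couple serving $u$.

In case (b), a vertex $z$ has no $H$-neighbor in $P_z$, because $G$ is bipartite. So in both cases:
$$\text{if }w\notin D_z\text{ has an }H\text{-neighbor in }P_z,\text{ then }w\notin N[z]\text{ and }s(w,z)<0.999k.\tag{8}$$

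We now modify the instance at each couple $\{p,q\}$.

**If $|L(p)\cap L(q)|\ge m/10$,** merge $p$ and $q$ into one vertex with list $L(p)\cap L(q)$. The merged vertex forms a singleton part. It replaces $p$ and $q$ in every set $D_z$ that contains either of them. This reduces $|D_u|$ by one for each $u$ served by the couple.

**If $|L(p)\cap L(q)|<m/10$,** we shrink the two lists instead. Let $u_1,u_2$ be the vertices served by the couple, possibly equal. Let $R_i$ be the set of colors of $L(p)\cup L(q)$ that lie in at most $0.9k$ of the lists $L(x)$, $x\in P_{u_i}$. At most $km/(0.9k)$ colors lie in more than $0.9k$ of these lists. Hence
$$|R_i|\ge1.9m-\tfrac{10}9m>0.7m.$$

We claim that $L(p)$ and $L(q)$ have sublists of size at least $m/10$ such that each $R_i$ contains one of the two sublists. Form a bipartite graph between $\{p,q\}$ and $\{1,2\}$, joining $w$ to $i$ when $|L(w)\cap R_i|\ge m/10$. Neither 1 nor 2 is isolated.

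- If neither $p$ nor $q$ is isolated, this graph has a perfect matching. Use the sublists $L(w)\cap R_i$ for its two edges $wi$.
- If, say, $q$ is isolated, then $|L(p)\cap R_i|>0.6m$ for $i=1,2$. So $|L(p)\cap R_1\cap R_2|>0.2m$. Use this sublist for $p$, and keep $L(q)$.

This proves the claim. Replace the two lists by these sublists. For each served vertex $u_i$, *drop* from $D_{u_i}$ one vertex of the couple whose new list lies in $R_i$.

### 5.4 Applying Proposition 5

After all couples have been treated, call the resulting graph $\widehat H$. For each tight $P_z$, let $D(P_z)$ be the modified set $D_z$. No vertex of any $P_z$ has been merged or has had its list changed. We check the hypotheses of Proposition 5 with $\delta=10^{-4}$ and an absolute constant $d$.

**(H1)** Each vertex of $\widehat H$ represents at most two vertices of $H$, so the constant in Lemma 7(i) at most doubles.

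**(H2)** A loose $P_z$ has fewer than $0.9995k$ vertices, all with lists of size $m$. Every other loose part is a single vertex whose list has size at least $m/10$.

**(H3)** We have reduced $|D_u|$ by at least one for each critical $u$, and no set $D_z$ has grown.

**(H5)** By (8) and Lemma 7(ii), a vertex $w$ of $H$ has at most $21(k+1)$ neighbors in the sets $P_z$ for which $w$ is outside the original $D_z$. Merging at most doubles this bound. A vertex is dropped from at most two sets $D_z$, which adds at most $2k$.

**(H4)** Let $P_z$ be tight, $w\notin D(P_z)$, and $a$ a color in the current list of $w$. Since $|P_z|\ge0.9995k$, it suffices to show that $(w,a)$ hits at most $0.999k$ vertices of $P_z$. If $w$ was dropped from $D_z$, then $a$ lies in at most $0.9k$ of the lists on $P_z$. For any other unmerged $w$, the bound follows from (8).

It remains to consider a vertex $w$ obtained by merging the couple $\{u^*,v\}$ that serves a critical vertex $u$. Neither $u^*$ nor $v$ lies in the original set $D_z$. In particular $z\ne u$. By (8) and Claim 2, the number of $H$-neighbors of $v$ in $P_z$ is at most
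$$k+25-s(v,u)\le0.001k+25.$$

Next, $u^*$ is not a partner of $z$. Otherwise Claim 4 gives $\{u^*,z\}=\{u,v\}$, so $u^*=u$ and $z=v$. This can happen only in case (a), where $v\in\Gamma_v\subseteq D_z$, a contradiction. By (8) and Claim 1, $u^*$ therefore has at most $0.98k+5$ $H$-neighbors in $P_z$.

So the merged vertex $w$ has at most $0.981k+30\le0.999k$ neighbors in $P_z$, which proves (H4).

Proposition 5 now gives a proper list coloring of $\widehat H$ with distinct colors within each part. Give both vertices of each merged couple the color of the merged vertex. They are nonadjacent in $G^*$, so the result is a proper $L$-coloring of $G^*$. This proves both parts of Theorem 1. ∎
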